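\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Periodic solutions of forced Schr\"odinger equations]{Periodic solutions of forced\\ nonlinear Schr\"odinger equations\\ without smallness assumptions}
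\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that periodically forced nonlinear Schr\"odinger equations of convolution type have infinitely many smooth relatively periodic solutions for almost every period and mass, with no bound on the nonlinearity. Under a nondegeneracy condition the mass can be prescribed and the convolution can be removed. Excluding some periods is unavoidable: for period one there are arbitrarily small examples without any such solution, contrary to a theorem stated by Fabert.
\end{abstract}

\maketitle
\tableofcontents

\section{Schr\"odinger equations with periodic forcing}

A nonlinear Schr\"odinger equation with time-periodic coefficients describes waves in a periodically modulated medium. Such an equation has no conserved energy and, in general, no standing waves. It is still a Hamiltonian system which is invariant under constant phase rotations, so the mass is conserved. The natural substitutes for standing waves are the solutions which return after one period up to a phase. For a given mass they are the fixed points of a symplectic map of the projective space $\IP(\IH)$ over $\IH=L^2(\IT,\IC)$, where $\IT=\IR/2\pi\IZ$. This paper is about their existence.

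Integrals over $\IT$ and $\IT^2$ refer to the Haar measure of total mass one. We write $\|\cdot\|$ for $L^2$-norms and operator norms, $(\cdot,\cdot)$ for the complex inner product and $\la\cdot,\cdot\ra$ for its real part. The \emph{mass} of $u\in\IH$ is $\|u\|^2$. The Fourier modes $e^{i(p\tau+mx)}$ on $\IT^2$ are labelled by \emph{sites} $\xi=(p,m)\in\IZ^2$, and $|\xi|=\max(|p|,|m|)$.

\section{Nonlocal and local nonlinearities}

Let $f=f(s,x,\tau)$ be a smooth real function on $[0,\infty)\times\IT^2$ and let $g=\del_sf$. For a frequency $\omega>0$, that is, for the period $T=2\pi/\omega$, we consider
\begin{equation}\label{nls}
i\del_tu=-\del_x^2u+\Psi^*\big(g(|\Psi u|^2,x,\omega t)\,\Psi u\big).
\end{equation}

\begin{definition}
Equation \eqref{nls} is of \emph{convolution type} if $\Psi u=\psi*u$ with $\psi\in C^\infty(\IT,\IR)$, and it is \emph{local} if $\Psi$ is the identity. A solution is \emph{relatively periodic} if $u(t+T)=e^{-i\lambda T}u(t)$ for some $\lambda\in\IR$ and all $t$. Two solutions are \emph{distinct} if they are not proportional.
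\end{definition}

The first class is the one studied in \cite{F}, where $T=1$. For it we write $\Psi e^{imx}=\psi_me^{imx}$; the numbers $|\psi_m|=|\psi_{-m}|$ decay faster than any power of $|m|$. The nonlinearity is then locally Lipschitz on $\IH$, so that conservation of mass gives a global flow.

\begin{lemma}\label{floquet}
Under the substitution $u(t,x)=e^{-i\lambda t}w(\omega t,x)$, relatively periodic solutions correspond to solutions on $\IT^2$ of
\begin{equation}\label{per}
(\lambda+i\omega\del_\tau+\del_x^2)w=\Psi^*\big(g(|\Psi w|^2,x,\tau)\,\Psi w\big),
\end{equation}
and $u$ has mass $\|w\|^2$. In the convolution case $w$ is smooth if $\Psi w$ is bounded and all $x$-derivatives of $w$ lie in $L^2(\IT^2)$.
\end{lemma}

\begin{proof}
The first statement is a computation together with conservation of mass. Under the last assumptions \eqref{per} gives $\del_\tau w\in L^2(\IT,H^q)$ for all $q$. Hence $w$ is continuous in $\tau$ with values in every $H^q$, and we may differentiate \eqref{per} repeatedly.
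\end{proof}

The divisors in \eqref{per} are $\lambda-\omega p-m^2$. It is essential for what follows that the exponent $\lambda$ is one of the unknowns.

\section{Statement of the main theorems}

By the work of Fortune \cite{Fo} and Floer \cite{Fl}, a Hamiltonian diffeomorphism of $\IC\IP^n$ has at least $n+1$ fixed points. As an infinite-dimensional analogue, \cite[Theorem 3.4]{F} asserts that an equation of convolution type with $T=1$ has infinitely many fixed points on $\IP(\IH)$ if the Hofer norm of its nonlinearity is below $\pi/2$. Our first result shows that this cannot hold as stated.

\begin{theorem}\label{none}
Consider the convolution case with $\psi_m\neq0$ for all $m$, and fix a countable set of positive irrational frequencies. For all $V$ in a dense $G_\delta$ subset of $C^\infty(\IT^2,\IR)$, equation \eqref{nls} with $f=V(x,\tau)s$ has no nonzero relatively periodic solution in $\IH$ for any of these frequencies. If the countable set is dense, then for each such $V$ this holds for a dense $G_\delta$ set of frequencies.
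\end{theorem}

Take $\omega=2\pi$ and $\psi_m=e^{-|m|}$. Since $V$ can be arbitrarily small, we obtain equations in the class of \cite{F}, with arbitrarily small Hofer norm, whose time-one map has no fixed point on $\IP(\IH)$.

\begin{remark}
The gradient of the nonlinear Hamiltonian $F$ on $\IP(\IH)$ is $\nabla F(u)-\la\nabla F(u),u\ra u$ for $\|u\|=1$. The estimate of the normal component in \cite[Section 7]{F} treats it as smoothing, but the second term is not. This term replaces the divisors $n^2-2\pi p-m^2$ by $\lambda-2\pi p-m^2$, which the diophantine properties of $\pi$ do not control.
\end{remark}

Our main theorem says that the expected conclusion is true for almost all parameters, and that it needs no bound on the Hofer norm.

\begin{theorem}\label{main}
Consider any equation of convolution type.
\begin{itemize}
\item[i)] For almost every $(\omega,\rho)\in(0,\infty)^2$ there are infinitely many distinct smooth relatively periodic solutions of mass $\rho$.
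\item[ii)] If $\kappa:=\int_{\IT^2}\del_s^2f(0,x,\tau)\neq0$, the same holds for every $\rho>0$ and almost every $\omega$.
\end{itemize}
More precisely, for every sufficiently large $n$ there are two such solutions in case i), and one in case ii), with $w$ at $L^2$-distance $O(n^{-\infty})$ from the span of $e^{\pm inx}$.
\end{theorem}

The condition in ii) is open and dense. When $f$ is linear in $s$, scaling shows that i) holds for every mass. By theorem \ref{none} the null set of exceptional frequencies can then be residual and can contain any given irrational number. Finally we remove the convolution.

\begin{theorem}\label{local}
Consider the local equation, and let $\rho>0$ satisfy
$$\int_{\IT^2}\del_s^2f(\rho,x,\tau)\neq0.$$
For almost every $\omega$ there are infinitely many distinct smooth relatively periodic solutions of mass $\rho$. More precisely, for all $n$ in a set of positive integers of density one there is such a solution with
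$$u_n(t,x)=e^{i(nx-\theta_n(t))}\big(\sqrt\rho+O(1/n)\big)$$
uniformly in $(t,x)$, where $\theta_n$ is real.
\end{theorem}

This covers every mass for the cubic equation
$$i\del_tu=-\del_x^2u+V(x,\omega t)u+c(x,\omega t)|u|^2u$$
with smooth real coefficients of any size and $\int c\neq0$.

\begin{remark}
We comment on earlier work and on the limits of our results.
\begin{itemize}
\item[i)] Fabert and Lamoree \cite{FL} obtain forced periodic solutions for regularizing nonlinearities on linear phase space, for diophantine periods. There the mass is not prescribed and no unknown exponent occurs, so theorem \ref{none} does not concern their result. For local nonlinearities, the constructions in the presence of small divisors that we know, such as \cite{CW,Bo,GP,De,YY}, require small amplitudes or small coefficients. Here the small parameter is $1/n$, as in the stationary problem treated in \cite{KKS}.
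\item[ii)] The mechanism behind theorem \ref{none} is the instability of dense point spectrum found by Gordon \cite{Go} and by del Rio, Makarov and Simon \cite{DMS}. Extending a reduced action across the resonant gaps, and controlling its critical points by functions of bounded variation, is an idea of Berti and Bolle \cite{BB1}. For theorem \ref{local} we use the separation of singular sites from \cite{CW,Bo} and eigenvalue variation as in \cite{BB2}.
\item[iii)] We do not know whether theorem \ref{main} ii) holds for all $f$ with $\kappa=0$, or whether the condition on $f$ in theorem \ref{local} can be dropped. We make no statement about Floer curves.
\end{itemize}
\end{remark}

Section \ref{s:none} contains the counterexample. In section \ref{s:red} we reduce the convolution case to a function on $\IC\IP^1$, and in section \ref{s:div} we show that its critical points can be chosen nonresonant. Sections \ref{s:plane} to \ref{s:end} treat the local equation and are independent of these three sections.

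\section{Period maps without fixed points}\label{s:none}

\begin{proof}\emph{(of theorem \ref{none})}
Fix an irrational $\omega$. By lemma \ref{floquet} we have to exclude eigenvectors of the self-adjoint operator
$$K_V=-i\omega\del_\tau-\del_x^2+\Psi^*V\Psi\quad\text{on }L^2(\IT^2).$$
Since $\Psi$ is injective, $L^2(\IT^2)\setminus\{0\}$ is covered by countably many closed balls $\mathcal B$, each with a site $\xi_0$ and a constant $c>0$ such that
$$|(w,w')|\geq c,\quad|(\Psi w,\Psi w')|\geq c,\quad|\widehat{\Psi w}(\xi_0)|\geq c\qquad\text{for all }w,w'\in\mathcal B.$$
Let $\mathcal C=\mathcal C(\mathcal B,N)$ be the set of $V$ for which $K_Vw=\lambda w$ has a solution with $w\in\mathcal B$ and $|\lambda|\leq N$. As $\mathcal B$ is weakly compact, this condition is closed in $V$, and even in $(V,\omega)$. By Baire's theorem both assertions follow once we show that $\mathcal C$ has empty interior.

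For two such solutions, belonging to $V$ and $V'$, self-adjointness gives
$$(\lambda-\lambda')(w,w')=\big((V-V')\Psi w,\Psi w'\big).$$
Hence $\lambda=\lambda(V)$ is a well-defined function on $\mathcal C$, it is Lipschitz for the supremum norm, and $\lambda(V+t)\neq\lambda(V)$ for constants $t\neq0$.

Suppose that $\mathcal C$ contains all smooth $V$ with $\|V-V_0\|_{C^r}\leq2\eps$. Choose an open interval $J$ whose closure lies strictly between $\lambda(V_0)$ and $\lambda(V_0+\eps)$. By Weyl's theorem $m^2/\omega$ is equidistributed modulo one. So there are sites $\xi=(p,m)$ with $m\to\infty$ and $\omega p+m^2\in J$; they satisfy $|\xi|=O(m^2)$. Put
$$Z=m^{-2r-1}\cos\big((\xi-\xi_0)\cdot(\tau,x)\big),\qquad\|Z\|_{C^r}=O(1/m).$$
For large $m$ the intermediate value theorem gives $t\in[0,\eps]$ such that $V=V_0+t+Z$ satisfies $\lambda(V)=\omega p+m^2$ exactly. Let $w\in\mathcal B$ be an eigenvector for it. Taking the Fourier coefficient of the eigenvalue equation at $\xi$ and dividing by $\overline{\psi_m}$, we find
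$$0=\big((V_0+t)\Psi w\big)^{\wedge}(\xi)+\tfrac12m^{-2r-1}\big(\widehat{\Psi w}(\xi_0)+\widehat{\Psi w}(2\xi-\xi_0)\big).$$
Each $x$-derivative of $\Psi w$ and of $(V_0+t)\Psi w$ is bounded in $L^2$, uniformly in $w\in\mathcal B$ and $t$. Thus the first and the last term are $O(m^{-\infty})$, while the middle term has modulus at least $\frac c2m^{-2r-1}$. This is a contradiction.
\end{proof}

Irrationality is needed here. For rational $\omega$ the linear period map is a compact perturbation of $e^{iT\del_x^2}$, which has finite spectrum, so it has a basis of eigenvectors.

\section{From infinite to finite dimensions}\label{s:red}

We turn to theorem \ref{main}. Restrict $\omega$ and $\rho$ to compact intervals $I,I'\subset(0,\infty)$, and let $n$ be large. If $\psi_n=0$, then $\sqrt\rho\,e^{i(\pm nx-n^2t)}$ are solutions. So we assume that $\eps:=|\psi_n|>0$. A function or operator depending on $n$ is \emph{negligible}, written $\negl$, if it is $O(n^{-q})$ for every $q$ and the same holds for each of its derivatives. In particular $\eps$ is negligible.

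Write $\lambda=n^2+\sigma$ with $|\sigma|\leq n^{-6}$. Let $D=\lambda+i\omega\del_\tau+\del_x^2$, with symbol $D(p,m)=n^2+\sigma-\omega p-m^2$, and let $V=g(0,\cdot,\cdot)$. We split $L^2(\IT^2)$ into three parts:
\begin{itemize}
\item the span $E\cong\IC^2$ of $e^{\pm inx}$, with projection $\Pi$;
\item the \emph{low} sites $|m|\leq n/2$, with projection $P$;
\item the remaining sites, which we call \emph{high}.
\end{itemize}
On the low sites the potential is not small, and we keep it in the operator $L=P(D-\Psi^*V\Psi)P$. Divide $I$ into $O(n^6)$ intervals $J$ of length at most $n^{-6}$. Call $J$ \emph{regular} if it contains a frequency at which $\|L^{-1}\|\leq n^3$ for $\sigma=0$.

\begin{lemma}\label{low}
The irregular intervals have total length $O(n^{-2})$. On a regular interval, $L^{-1}:PL^2\to C^0$ and each of its derivatives in $(\omega,\sigma)$ are bounded by a power of $n$.
\end{lemma}

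\begin{proof}
For $\sigma=0$ we have $\omega^{-1}L=i\del_\tau+\omega^{-1}H$ with $n^2/2\leq H\leq2n^2$. This operator has compact resolvent. Its eigenvalues form analytic branches in $\omega^{-1}$, with slopes in $[n^2/2,2n^2]$, which start at $\omega^{-1}=0$ from integers of multiplicity at most $n+1$. So $O(n^3)$ branches meet $[-1,1]$ for $\omega\in I$. Each is $O(n^{-3})$ only on a set of length $O(n^{-5})$, which proves the first claim.

If $\|L^{-1}\|\leq n^3$, then $\|\del_\tau L^{-1}\|=O(n^5)$. A Neumann series extends these bounds, up to a factor, to $\omega\in J$ and $|\sigma|\leq n^{-6}$. The second claim follows by differentiation and by the Sobolev inequality in $\tau$.
\end{proof}

We call $(\omega,\sigma)$ \emph{nonresonant} if $|D(p,m)|>|m|^{-11}$ at all high sites.

\begin{proposition}\label{reduction}
For each regular $J$ there is a smooth function $\Phi(\omega,\rho,\zeta)$ of $\omega\in J$, $\rho\in I'$ and unit vectors $\zeta=(\zeta_+,\zeta_-)\in E$, invariant under phase rotations of $\zeta$, with the following properties.
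\begin{itemize}
\item[a)] We have
$$\Phi=\eps^2\rho\,Q_\omega(\zeta)+\eps^4\Big(\tfrac12\kappa\rho^2\big(1+2|\zeta_+\zeta_-|^2\big)+\negl\Big),$$
where $Q_\omega$ is a Hermitian form, bounded uniformly in $n$, with negligible $\omega$-derivative.
\item[b)] Let $\zeta$ be a critical point of $\Phi(\omega,\rho,\cdot)$ and let $\sigma=\del_\rho\Phi(\omega,\rho,\zeta)$. If $(\omega,\sigma)$ is nonresonant, then \eqref{per} with $\lambda=n^2+\sigma$ has a smooth solution $w=\sqrt r\,\zeta+y$ with $\|w\|^2=\rho$, where $r>0$, $y\perp E$ and $\|y\|=O(n^{-\infty})$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{The regularized inverse.} Choose a smooth real function $\chi$ which vanishes near $0$ and equals $1$ outside $(-1,1)$. Define a self-adjoint operator $\cR$ to be $0$ on $E$, to be $L^{-1}$ on the low sites, and to be the multiplier $\chi(|m|^{11}D)/D$ on the high sites. There $|p|\leq C(|D|+m^2)$, so each derivative of this multiplier in $(\omega,\sigma)$ is at most $C|m|^C(1+|D|)^{-1}$.

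Put $G=\Psi\cR\Psi^*$. By the Cauchy--Schwarz inequality its high part is negligible as an operator $L^2\to C^0$. Its low part is polynomially bounded by lemma \ref{low}. The operator $\Psi^*PV(1-P)$ is negligible, because $\psi_m$ is negligible for $|m|>n/4$ and the other low modes are at distance at least $n/4$ from the range of $1-P$. It follows that
\begin{equation}\label{small}
G(V-PVP):L^2\to C^0\quad\text{is negligible.}
\end{equation}

\emph{The equation on $E^\perp$.} For an auxiliary parameter $\nu\in[0,\eps^2]$ set
$$F(\phi)=\frac12\int_{\IT^2}\int_0^{|\phi|^2}g(\nu s,x,\tau)\,ds-\frac12\la VP\phi,P\phi\ra.$$
Its gradient is $N(\phi)=g(\nu|\phi|^2,x,\tau)\phi-PVP\phi$. By \eqref{small} and $\nu\leq\eps^2$, the map $GN$ is negligible on bounded subsets of $C^0$. Here and below the derivatives do not include those in $\nu$, and the bounds are uniform in $\nu$.

Let $\Theta=\eps^{-1}\Psi|_E$, which is unitary. For $z$ in a fixed ball of $E$ the contraction principle gives a unique solution $\eta$ in the unit ball of $C^0$ of
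$$\eta=GY,\qquad Y=N(\phi),\qquad\phi=\Theta z+\eta.$$
It is smooth in all parameters, negligible, and equivariant under phase rotations. For $\nu=0$ it is linear in $z$. Define $\cW=2F(\phi)-\la GY,Y\ra$. Using $d\eta=(dG)Y+G\,dY$ we get
\begin{equation}\label{dW}
d\cW=2\la Y,\Theta\,dz\ra+\la(dG)Y,Y\ra+2\del_\nu F(\phi)\,d\nu.
\end{equation}
At $\nu=0$ the function $\cW$ is a Hermitian form $Q_{\omega,\sigma}(z)=\int V|\Theta z|^2+\negl$. The Fourier coefficients of $\del_sg(0,\cdot,\cdot)$ at $(0,\pm2n)$ and $(0,\pm4n)$ are negligible, so
$$2\del_\nu F(\phi)=\tfrac12\kappa\int|\Theta z|^4+\negl.$$
We integrate in $\nu$, and from now on we put $\nu=\eps^2$. This gives
\begin{equation}\label{W}
\cW=Q_{\omega,\sigma}(z)+\eps^2\Big(\tfrac12\kappa\big(|z|^4+2|z_+z_-|^2\big)+\negl\Big).
\end{equation}

\emph{The equation on $E$.} Let $\mathcal S=\eps^2\cW-\sigma(|z|^2-\rho)$. Suppose that $(\sigma,z)$ is a critical point of $\mathcal S$ and that $(\omega,\sigma)$ is nonresonant. Put $y=\eps\cR\Psi^*Y$ and $w=z+y$, so that $\Psi w=\eps\phi$. Nonresonance gives
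$$(D-P\Psi^*V\Psi P)y=\eps(1-\Pi)\Psi^*Y,\qquad\del_\sigma\cR=-\cR^2.$$
By \eqref{dW} the conditions $\del_z\mathcal S=0$ and $\del_\sigma\mathcal S=0$ read
$$Dz=\sigma z=\eps\Pi\Psi^*Y,\qquad|z|^2+\|y\|^2=\rho.$$
Adding the equations for $y$ and $z$ gives \eqref{per}. The operator $\del_x^q\cR\Psi^*$ is bounded by a power of $n$ for every $q$. Hence $\|y\|=O(n^{-\infty})$, and $w$ is smooth by lemma \ref{floquet}.

Finally write $z=\sqrt r\,\zeta$. The conditions $\del_r\mathcal S=\del_\sigma\mathcal S=0$ are
$$\sigma=\eps^2\del_r\cW,\qquad r=\rho+\eps^2\del_\sigma\cW.$$
By contraction they have a smooth solution $(\sigma,r)$ depending on $(\omega,\rho,\zeta)$. Since $\del_\sigma\cW$ is negligible, we have $\sigma=O(\eps^2)$ and $r-\rho=\eps^2\negl$, with all derivatives. Let $\Phi$ be the value of $\mathcal S$ at this solution. Then $\del_\rho\Phi=\sigma$, and critical points of $\Phi(\omega,\rho,\cdot)$ give critical points of $\mathcal S$. This proves b). Moreover $\Phi=\eps^2\cW(\omega,0,\sqrt\rho\,\zeta)+\eps^4\negl$, so a) follows from \eqref{W} with $Q_\omega=Q_{\omega,0}$.
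\end{proof}

\section{The exponent and the small divisor problem}\label{s:div}

The critical points of $\Phi$ may be degenerate, and they need not depend continuously on $\omega$. It is enough to control their exponents.

\begin{lemma}\label{res}
Let $J'\subset J$ and let $\sigma:J'\to[-n^{-6},n^{-6}]$ be $\frac12$-Lipschitz. Then $(\omega,\sigma(\omega))$ is nonresonant for all $\omega\in J'$ outside a set of measure $O(n^{-8})$.
\end{lemma}

\begin{proof}
High sites with $p=0$ are never resonant. For $p\neq0$ the frequencies with $|D(p,m)|\leq|m|^{-11}$ form a set of diameter at most $4|m|^{-11}$, which is empty unless $|p|\leq Cm^2$. Now sum over $p$ and over $|m|>n/2$.
\end{proof}

\begin{proof}\emph{(of theorem \ref{main})}
We show that the required solutions exist for a given $n$ outside a parameter set of measure $O(n^{-2})$. The Borel--Cantelli lemma then gives them for all large $n$. Solutions for different large $n$ are distinct, as they concentrate on different spatial frequencies. By lemma \ref{low} it suffices to bound the exceptional measure by $O(n^{-8})$ for each regular $J$.

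\medskip
i) Let $M(\omega,\rho)=\max_\zeta\Phi(\omega,\rho,\zeta)$, and let $\delta=O(\eps^2)$ bound the $C^2$-norm of $\Phi$. Then $M+\delta(\omega^2+\rho^2)$ is convex, with gradient $O(\delta)$. Its Hessian is a positive matrix-valued measure, whose mass in the interior of $J\times I'$ is $O(\delta)$ by the divergence theorem. So $\del_\rho M$ has total variation $O(\delta)$.

By the slicing theorem \cite[Section 3.11]{AFP}, for almost every $\rho$ the function $\del_\rho M(\cdot,\rho)$ agrees almost everywhere with a function of total variation $v(\rho)$, and $\int v(\rho)\,d\rho=O(\delta)$. The weak type inequality for the maximal function of its derivative shows that this function is $\frac12$-Lipschitz outside a set of measure $O(v(\rho))$. By lemma \ref{res} and Fubini's theorem, $(\omega,\del_\rho M)$ is nonresonant outside a subset of $J\times I'$ of measure $O(\delta+n^{-8})=O(n^{-8})$.

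At each point where $M$ is differentiable, every maximizer $\zeta$ satisfies $\del_\rho\Phi=\del_\rho M$. So proposition \ref{reduction} b) applies to all maximizers, and in the same way to all minimizers. Among these points there are two which are not proportional, also when $\Phi(\omega,\rho,\cdot)$ is constant. They give distinct solutions, since proportional solutions have the same $\lambda$ modulo $\omega$, hence the same $\sigma$ and proportional $w$.

\medskip
ii) Fix $\rho$. Identify $\IP(E)$ with the unit sphere in $\IR^3$ by the Hopf map $\zeta\mapsto X$, with $X_3=|\zeta_+|^2-|\zeta_-|^2$. Hermitian forms become affine functions, and $2|\zeta_+\zeta_-|^2=(1-X_3^2)/2$. Thus
$$\Phi=c(\omega)-\tfrac14\kappa\rho^2\eps^4\big(v(\omega)\cdot X+X_3^2+\negl\big),\qquad v'(\omega)=\eps^{-2}\negl.$$
Divide the bracket by $1+|v(\omega)|$ and call the result $H_\omega$. It is $o(1)$-close in $C^2$ to a member of the compact family
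$$h_b(X)=b\cdot X+(1-|b|)X_3^2,\qquad b\in\IR^3,\ |b|\leq1.$$

\medskip
\noindent\emph{Claim: Every $h_b$ has a nondegenerate critical point on the sphere.}
\medskip

Put $\alpha=1-|b|$. At a critical point we have $b+2\alpha X_3e_3=2\mu X$, and the Hessian is the restriction of $2(\alpha\,e_3\otimes e_3-\mu)$ to the tangent plane. If $b_3\neq0$, a maximum point has $b_3X_3\geq0$, and then $b_3=2(\mu-\alpha)X_3$ forces $\mu>\alpha$. If $b_3=0$ and $b\neq0$, take $X=-b/|b|$, where $\mu<0$. If $b=0$, take $X=e_3$. In each case the Hessian is definite, which proves the claim.

By compactness and the implicit function theorem, $J$ is a union of sets $J'$, whose number is bounded independently of $n$, on each of which $H_\omega$ has a critical point $X(\omega)$ with
$$|X(\omega)-X(\omega')|\leq C\|H_\omega-H_{\omega'}\|_{C^1}\leq\big(C+\eps^{-2}O(n^{-\infty})\big)|\omega-\omega'|.$$
Since $\del_\rho\Phi=O(\eps^2)$ in $C^1$, the function $\sigma(\omega)=\del_\rho\Phi(\omega,\rho,X(\omega))$ is $\frac12$-Lipschitz on $J'$. Lemma \ref{res} and proposition \ref{reduction} b) finish the proof.
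\end{proof}

\section{Plane waves for local nonlinearities}\label{s:plane}

The rest of the paper proves theorem \ref{local}, and we start with fresh notation. Subtracting a function of $\tau$ from $g$ only changes solutions by a time-dependent phase, and it preserves relative periodicity. So we may assume that $\int g(\rho,x,\tau)\,dx=0$ for all $\tau$. Put
$$\beta(\tau)=\rho\int\del_sg(\rho,x,\tau)\,dx,\qquad\bar\beta=\int\beta(\tau)\,d\tau\neq0.$$
It suffices to treat a compact interval $I$ of frequencies on which $\bar\beta\notin\omega\IZ$. Throughout, $n$ is large and constants do not depend on $n$.

With $u=e^{i(nx-(n^2+\sigma)t)}v(\omega t,x)$ the equation becomes
\begin{equation}\label{veq}
Dv+\sigma v-g(|v|^2,x,\tau)v=0,\qquad D(p,k)=-\omega p-2nk-k^2.
\end{equation}
We call the set of sites with a given $k$ a \emph{column}. We work in the real Hilbert space of pairs $U=(v,\sigma)$ with $\hat v(0)\in\IR$, and we count $\sigma$ as the second real coordinate at the site $0$. Let $\pi$ remove the imaginary part of the mean, and set
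$$\cF(U)=DU-\cN(U),\qquad\cN(U)=\Big(\pi\big(g(|v|^2,x,\tau)v-\sigma v\big),\ \tfrac12(\rho-\|v\|^2)\Big).$$
If $\cF(U)=0$, then $\|v\|^2=\rho$ and the left side of \eqref{veq} is an imaginary constant. Pairing with $iv$ shows that this constant vanishes when $\hat v(0)\neq0$. We look for a zero of $\cF$ near $U^*=(\sqrt\rho,0)$.

The derivative $B(U)=d\cN(U)$ is the symmetric operator
$$B(U)(h,\mu)=\big(\pi(c_1h+c_2\bar h-\sigma h-\mu v),\ -\la v,h\ra\big),$$
where $c_1=g+|v|^2\del_sg$ and $c_2=v^2\del_sg$. On bounded subsets of $H^2$ we have the standard composition estimates
\begin{equation}\label{tame}
\|\cN(U)\|_{H^q}\leq C_q(1+\|U\|_{H^q}),\qquad\|B(U)-B(U')\|\leq C\|U-U'\|_{H^2}.
\end{equation}
We say that a symmetric operator $B$ has \emph{decay} $r\geq1$ if its blocks satisfy
$$\|B_{\xi\xi'}\|\leq c(\xi-\xi')+c(\xi+\xi'),\qquad\sum_\xi(1+|\xi|)^rc(\xi)\leq C.$$
This holds for $B(U)$ when $U$ is bounded in $H^{r+2}$. Let $d(\xi,\xi')=\min_\pm|\xi\pm\xi'|$, which is a pseudometric, and let $1_X$ be the projection onto a set $X$ of sites. By Young's inequality, an operator with decay $r$ is bounded, also for the weight $(1+|p|)^{1/2}$, and it satisfies
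\begin{equation}\label{decay}
\|1_XB1_{X'}\|\leq C(1+d(X,X'))^{-r}.
\end{equation}

Let $\bar L$ be obtained from $D-B(U^*)$ by averaging the coefficients in $x$:
$$\bar L(h,\mu)=\big(\pi(Dh-\beta(\tau)(h+\bar h)+\mu\sqrt\rho),\ \sqrt\rho\,\hat h(0)\big).$$
On the column $k=0$ it has a bounded inverse which gains one derivative. Indeed, for $h=h_1+ih_2$ its components are $-\omega h_2'-2\beta h_1+\mu\sqrt\rho$, $\omega h_1'$ and $\sqrt\rho\,\hat h_1(0)$. The last two determine $h_1$, and then the first determines $\mu$ and $h_2$.

We fix $a=10^4$ and $r=a-3$.

\begin{lemma}\label{start}
For $\omega\in I$ there is $U_{-1}(\omega)$, supported in $|\xi|\leq\sqrt n$, with
$$\|U_{-1}-U^*\|_{H^a}\leq C/n,\qquad\|\del_\omega U_{-1}\|_{H^2}\leq C,\qquad\|\cF(U_{-1})\|\leq n^{-4a}.$$
\end{lemma}

\begin{proof}
Let $\Pi_0$ project onto the column $k=0$, and $\Pi_1$ onto the sites with $k\neq0$ and $|\xi|\leq\sqrt n$. On the latter we have $|D|\geq n$. Our normalization of $g$ gives $\Pi_0\cF(U^*)=0$. For $U=U^*+Y_0+Y_1$ with $Y_l=\Pi_lY_l$, the equation $(\Pi_0+\Pi_1)\cF(U)=0$ therefore reads
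$$Y_1=D^{-1}\Pi_1\cN(U),\qquad Y_0=\bar L^{-1}\Pi_0\big(B(U^*)Y_1+\cQ(Y_0+Y_1)\big),$$
where $\cQ$ is the quadratic Taylor remainder of $\cN$ at $U^*$. Let $q=10a$, and use the norm $\|Y_0\|_{H^q}+C_1\|Y_1\|_{H^q}$ with a large constant $C_1$. The right side is then a contraction of a ball of radius $O(1/n)$. The $\omega$-derivatives of $D^{-1}\Pi_1$ and $\bar L^{-1}\Pi_0$ are bounded, hence so is that of the fixed point $U$.

Let $U_{-1}$ be the restriction of $U$ to $|\xi|\leq\sqrt n$. By \eqref{tame} we have $\|\cF(U)\|=O(n^{-q/2})$. The truncation only affects the column $k=0$, so it changes $\cF(U)$ by $O(n^{(1-q)/2})$.
\end{proof}

\section{Inverting the linearized operator}

Our first lemma allows us to cut an approximate solution of the linearized equation along a region of large divisors.

\begin{lemma}\label{gap}
Let $B$ have integer decay $r$, let $h$ be supported in a finite set $\Lambda$, and let $\Omega\subset\IZ^2$ and $W\geq1$. Write $Z_t=\{\xi\in\Lambda:d(\xi,\Omega)\leq t,\ d(\xi,\IZ^2\setminus\Omega)\leq t\}$. If $|D|\geq W$ on $Z_W$, then
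$$\|[B,1_\Omega]h\|\leq C\big(\|1_{Z_W}(D-B)h\|+W^{-r}\|h\|\big).$$
\end{lemma}

\begin{proof}
Denote the bracket on the right by $e$. Put $t=W/(r+1)$ and $x_l=\|1_{Z_{lt}}h\|$. By \eqref{decay} the left side is at most $C(x_1+e)$. The sites of $\Lambda\setminus Z_{(l+1)t}$ are at distance more than $t$ from $Z_{lt}$. Restricting $Dh=(D-B)h+Bh$ to $Z_{lt}$ thus gives $Wx_l\leq C(e+x_{l+1})$ for $1\leq l\leq r$. Since $x_{r+1}\leq\|h\|$, iteration yields $x_1\leq Ce$.
\end{proof}

\begin{lemma}\label{mono}
Let $B(\omega)$, $\omega\in J$, be a family with uniform decay $1$ on an interval $J$, and let it be $\ell$-Lipschitz in operator norm, $\ell\geq1$. There is a constant $R$, depending only on the decay bound, with the following property. Let $\Omega\subset\{|\xi|\leq N\}$, and suppose that for one fixed sign
$$\omega\in J,\quad\xi=(p,k)\in\Omega,\quad|D(\xi)|\leq R\qquad\Longrightarrow\qquad\pm p\geq10\ell.$$
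Then for $\eta<1$ the compression of $D-B(\omega)$ to $\Omega$ has an eigenvalue in $[-\eta,\eta]$ only for a set of $\omega$ of measure $O(N^2\eta)$.
\end{lemma}

\begin{proof}
Let $h$ be a unit eigenvector with eigenvalue $\lambda\in[-1,1]$. Write $h=h'+h''$, where $h''$ is the part on which $|D|>R$. We have $Dh=(\lambda+1_\Omega B)h$. So for large $R$ the norm of $h''$ is at most a tenth of that of $h$, both with and without the weight $(1+|p|)^{1/2}$. With $m=\|(1+|p|)^{1/2}h'\|^2\geq9\ell$ it follows that
$$\pm\la ph,h\ra\geq\tfrac{10}{11}m-\tfrac1{99}m\geq4\ell.$$
The ordered eigenvalues are Lipschitz in $\omega$. Almost everywhere their derivative equals $\la(-p-\del_\omega B)h,h\ra$ for a unit eigenvector $h$. Hence each of the $O(N^2)$ eigenvalues moves in a fixed direction, with speed at least one, as long as it lies in $[-1,1]$.
\end{proof}

Let $N_j=n^{3(9/8)^j}$ for $j\geq-1$, let $\Lambda_j=\{|\xi|\leq N_j\}$ and $P_j=1_{\Lambda_j}$. The first scale is the delicate one. It contains small divisors with both signs of $p$, and the term $c_2\bar h$ couples them.

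In the rest of this section $W=n^{1/10}$. We call $n$ \emph{admissible} if
$$|2n(k+k')+k^2+k'^2|>W^2\qquad\text{for all integers $k,k'$ with }0<|k+k'|\leq5W.$$
If this fails for some $n\in[X,2X]$, there are $O(X^{1/10})$ choices for $k+k'$, then $O(X^{11/20})$ choices for $k$, and then $O(X^{1/5})$ choices for $n$. The product is $O(X^{17/20})$, so the admissible integers have density one.

\begin{proposition}\label{first}
Let $n$ be admissible and $L=D-B(U_{-1})$. Outside a subset of $I$ of measure $O(n^{-2/5})$, the compression of $L$ to $\Lambda_0$ has an inverse of norm at most $N_0^{10}$.
\end{proposition}

\begin{proof}
Divide $I$ into $O(N_0)$ intervals $J$ of length at most $1/N_0$. On each of them $D$ varies by at most one on $\Lambda_0$. Let $S$ be the set of sites of $\Lambda_0$ at which $|D|\leq2W$ at the midpoint of $J$. We split $S$ into the following pieces:
\begin{itemize}
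\item for each $0\leq k\leq W$, the part $S_k$ in the columns $\pm k$;
\item the part $S_*$ in the column $-2n$;
\item the remaining sites with $-2n<k<0$, forming $S_+$;
\item all other sites, forming $S_-$.
\end{itemize}
On $S$ we have $\omega p=-k(2n+k)+O(W)$. In particular $\pm p\geq cn$ on $S_\pm$, with $c>0$.

\medskip
\noindent\emph{Claim: Different pieces are at $d$-distance more than $5W$.}
\medskip

Let $\xi=(p,k)$ and $\xi'=(p',k')$ lie in $S$. If $|\xi-\xi'|\leq5W$, then $(k-k')(2n+k+k')=O(W)$. So either $k=k'$, or both are $-n+O(W)$ and both sites lie in $S_+$. If $|\xi+\xi'|\leq5W$, then $2n(k+k')+k^2+k'^2=O(W)$. Admissibility gives $k'=-k$, and then $k^2=O(W)$, so both sites lie in $S_{|k|}$. This proves the claim.

Suppose that the inverse bound fails at $\omega\in J$. Then there is a unit vector $h_0$, supported in $\Lambda_0$, with $\|P_0Lh_0\|<N_0^{-10}$. Since $\|Dh_0\|\leq C$, its part outside $S$ is $O(1/W)$. There are at most $W+4$ pieces, so the $2W$-neighbourhood $\Omega$ of one of them satisfies $\|1_\Omega h_0\|\geq1/W$. By the claim, lemma \ref{gap} applies to $\Omega$, and $\Omega$ meets no other piece. For $h=1_\Omega h_0/\|1_\Omega h_0\|$ we obtain
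$$\|P_0Lh\|\leq CW(N_0^{-10}+W^{-r})\leq N_0^{-9},\qquad\|Dh\|\leq C.$$

\emph{The pieces $S_\pm$.} Lemma \ref{mono} applies to $\Omega\cap\Lambda_0$ with bounded $\ell$. Summing over $J$, this case occurs on a set of measure $O(N_0^{-6})$.

\emph{The piece $S_*$.} At the sites of $\Omega$ outside the column $-2n$ we have $|D|\geq n$. So $h$ is $O(1/n)$-close to its part $h^\flat$ in this column, which is supported in $|p|\leq CW$. We project $Lh$ onto the column and replace $U_{-1}$ by $U^*$, at a cost of $O(1/n)$. The coefficient $c_1$ contributes its $x$-average $\beta$, and $c_2$ contributes only through Fourier coefficients of order at least $4n$. Thus
$$\|(i\omega\del_\tau-\beta)h^\flat\|=O(1/n).$$
This is impossible, since the operator has spectrum $\omega\IZ-\bar\beta$.

\emph{The pieces $S_k$.} Each site $(p',k')\in\Omega$ satisfies, for one choice of sign,
$$\omega p'=\mp2nk+O(W^2),\qquad D(p',k')=2n(\pm k-k')+O(W^2).$$
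So $h$ is $O(1/n)$-close to its part $h^\flat$ in
$$\Sigma=\bigcup_\pm\{(p,\pm k):|\omega p\pm2nk|\leq n\}\subset\Lambda_0,$$
and $1_\Sigma(D-B(U^*))h^\flat=O(1/n)$. The parts of $c_1,c_2$ with zero $x$-average link two sites of $\Sigma$ only through Fourier coefficients of order at least $cn$. Their $x$-averages link the support of $h^\flat$ to the complement of $\Sigma$ only through such coefficients. Therefore
\begin{equation}\label{flat}
\|\bar Lh^\flat\|=O(1/n).
\end{equation}
For $k=0$ this contradicts the invertibility of $\bar L$ on that column.

For $k\geq1$ write $h^\flat=h_+(\tau)e^{ikx}+h_-(\tau)e^{-ikx}$ and $y=(h_+,\overline{h_-})$. Then \eqref{flat} says that, with an error measured in $L^2$,
$$i\omega y'=(2nk+H_k)y+O(1/n),\qquad H_k=\begin{pmatrix}k^2+\beta&\beta\\-\beta&-k^2-\beta\end{pmatrix}.$$
The homogeneous system has monodromy $e^{-i\theta}M_k(T)$, where $\theta=2nkT$ and $M_k(T)$ is the monodromy of $i\omega y'=H_ky$. The matrix $H_k$ is traceless, and it is Hermitian up to a bounded term. So $\det M_k=1$ and the propagators are bounded uniformly in $k$. Duhamel's formula gives $\del_T^lM_k=O(k^{2l})$ for $l=1,2$.

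Since $y$ is periodic and has norm close to one, Duhamel's formula also gives
$$|2\cos\theta-\operatorname{tr}M_k|=|\det(1-e^{-i\theta}M_k)|=O(1/n).$$
As a function of $\theta$, the trace has first and second derivatives $O(k/n)$. On each interval of length $\pi/2$ centred at a multiple of $\pi/2$, the first or the second derivative of $2\cos\theta-\operatorname{Re}\operatorname{tr}M_k$ thus has modulus at least one throughout. The last display can therefore hold only on a proportion $O(n^{-1/2})$ of each such interval. This condition does not involve $J$. Summing over $k\leq W$ gives a set of frequencies of measure $O(n^{-2/5})$.
\end{proof}

\section{Completing the proof}\label{s:end}

Let $n$ be admissible. We first arrange that the divisors are large near the boundary of each box $\Lambda_j$:
\begin{equation}\label{shell}
|D(\xi)|\geq N_j^{1/4}\qquad\text{whenever }j\geq0\text{ and }\big||\xi|-N_j\big|\leq N_j^{1/4}+1.
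\end{equation}
As $N_j\geq n^3$, this is automatic if $|k|\geq N_j/2$ or $p>0$. At the other sites in question,
$$D=\omega N_j+n^2-(k+n)^2+O(N_j^{1/4}).$$
So it suffices that $\omega N_j+n^2$ has distance at least $CN_j^{1/4}$ from the squares. Only $O(N_j^{1/2})$ squares are relevant, and this removes a set of measure $O(N_j^{-1/4})$. Hence \eqref{shell} holds on a set $I_{-1}\subset I$ whose complement has measure $O(n^{-3/4})$.

We now define inductively, for $j\geq0$,
$$L_j=P_j\big(D-B(U_{j-1})\big)P_j,\qquad I_j=\{\omega\in I_{j-1}:\|L_j^{-1}\|\leq N_j^{10}\},$$
where $L_j$ acts on the range of $P_j$ and the $U_j$ are given by the next lemma.

\begin{lemma}\label{iterate}
For $\omega\in I_j$ there is $U_j=P_jU_j$ with $P_j\cF(U_j)=0$ and
$$\|U_j-U_{j-1}\|\leq N_j^{-a},\qquad\|\cF(U_j)\|\leq\tfrac12N_{j+1}^{-a-10}.$$
For $\omega\in\bigcap_jI_j$ the sequence $U_j$ converges in $C^\infty$ to a zero $U$ of $\cF$, and $\|U-U^*\|_{H^2}=O(1/n)$.
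\end{lemma}

\begin{proof}
The bound on $\cF(U_j)$ holds for $j=-1$ by lemma \ref{start}. Assume that $U_{j-1}$ has been constructed. Summing the increments shows that it is bounded in $H^{a-1}$, so $B=B(U_{j-1})$ has decay $r=a-3$, uniformly in $j$ and $n$.

Let $\cQ$ be the quadratic Taylor remainder of $\cN$ at $U_{j-1}$. For small $h,h'$ supported in $\Lambda_j$, \eqref{tame} gives
$$\|\cQ(h)-\cQ(h')\|\leq CN_j^2(\|h\|+\|h'\|)\|h-h'\|.$$
So the equation $L_jh=P_j(\cQ(h)-\cF(U_{j-1}))$ has a solution by contraction, with
\begin{equation}\label{step}
\|h\|\leq2N_j^{10}\|\cF(U_{j-1})\|\leq N_j^{-a}.
\end{equation}
Put $U_j=U_{j-1}+h$. Then $P_j\cF(U_j)=0$ and
$$\cF(U_j)=-(1-P_j)\big(\cN(U_{j-1})+\cQ(h)\big)-[B,P_j]h.$$
On the sites $|\xi|\geq N_j/2$ we have $\cF(U_{j-1})=-\cN(U_{j-1})$. By \eqref{tame}, the norm of this part is at most $C_qN_j^{-q}N_{j-1}^q=C_qN_j^{-q/9}$ for every $q$. By \eqref{shell} we can apply lemma \ref{gap} with $\Omega=\Lambda=\Lambda_j$ and $W=N_j^{1/4}$. Using the equation for $h$ on $Z_W$ we obtain
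\begin{equation}\label{resid}
\|\cF(U_j)\|\leq C_qN_j^{-q/9}+CN_j^2\|h\|^2+CN_j^{-r/4}\|h\|.
\end{equation}
For a large fixed $q$ the right side is at most
$$CN_j^{-(5a-3)/4}=CN_{j+1}^{-(10a-6)/9}\leq CN_{j+1}^{-a-11}.$$
This closes the induction and gives convergence in $H^2$, with the stated bound, to a zero of $\cF$.

For smoothness fix $n$ and $\omega$, and suppose that the increments are $O(N_j^{-b})$ for some integer $b\geq a$. Then the operators $B(U_j)$ have uniform decay $b-3$. The same computation in \eqref{resid} gives $\|\cF(U_j)\|=O(N_{j+1}^{-b-11})$. By the first inequality in \eqref{step} the increments are $O(N_j^{-b-1})$. Hence they decay faster than any power of $N_j$.
\end{proof}

\begin{lemma}\label{measure}
For $j\geq1$ the set $I_{j-1}\setminus I_j$ is contained in a set of measure $O(N_j^{-8})$.
\end{lemma}

\begin{proof}
We begin with a crude Lipschitz bound.

\medskip
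\noindent\emph{Claim: For $\omega,\omega'\in I_i$ we have $\|U_i(\omega)-U_i(\omega')\|\leq N_i^{126}|\omega-\omega'|$.}
\medskip

This holds for $i=-1$, and we use induction. Call the difference $Y$. Since $\|Y\|\leq1$, we may assume that $|\omega-\omega'|\leq N_i^{-126}$. The bound for $i-1$ then gives $\|Y\|\leq N_i^{-14}+2N_i^{-a}$. Subtracting the two equations $P_i\cF(U_i)=0$ yields
$$N_i^{-10}\|Y\|\leq\|L_i(\omega)Y\|\leq C|\omega-\omega'|+CN_i^2(\|Y\|+N_i^{-a})\|Y\|.$$
The last term can be absorbed on the left, and the claim follows.

Let $i\geq0$ be the largest index with $N_i^{128}\leq N_j^{1/2}$, and let $i=-1$ if there is none. Then $i<j-1$ and $N_{i+1}>N_j^{1/256}$, so that on $I_{j-1}$
\begin{equation}\label{freeze}
\|B(U_{j-1})-B(U_i)\|\leq CN_{i+1}^{2-a}\leq CN_j^{-39}.
\end{equation}
By \eqref{tame} and the claim, or by lemma \ref{start} if $i=-1$, the family $B(U_i)$ is Lipschitz on $I_i$ with constant $\ell=CN_j^{1/2}$. We extend it by continuity and linear interpolation to a family $\tilde B$ on $I$ with the same bounds.

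Now let $\omega\in I_{j-1}\setminus I_j$, and choose a unit vector $h$ with $\|L_jh\|<N_j^{-10}$. By \eqref{shell}, lemma \ref{gap} applies with $\Omega=\Lambda_{j-1}$ and $W=N_{j-1}^{1/4}$. It gives $\|[B(U_{j-1}),P_{j-1}]h\|=O(N_j^{-10})$. So the compression of $D-B(U_{j-1})$ to $\Lambda_{j-1}$ or to $A=\Lambda_j\setminus\Lambda_{j-1}$ has an eigenvalue of size $O(N_j^{-10})$.

The first compression differs from $L_{j-1}$ by $O(N_{j-1}^{2-a})$. Since $\|L_{j-1}^{-1}\|\leq N_{j-1}^{10}$, it has no such eigenvalue. By \eqref{freeze}, the compression of $D-\tilde B$ to $A$ therefore has an eigenvalue of size $O(N_j^{-10})$.

Because $N_{j-1}\geq n^3$, every site of $A$ with bounded $|D|$ satisfies $-p\geq N_{j-1}\geq10\ell$, for all frequencies in $I$. Lemma \ref{mono} with $J=I$ now gives the result.
\end{proof}

\begin{proof}\emph{(of theorem \ref{local})}
By proposition \ref{first} and lemma \ref{measure}, for each large admissible $n$ the set $I\setminus\bigcap_jI_j$ lies in a measurable set $E_n$ with $|E_n|=O(n^{-2/5})$. For $\omega\notin E_n$, lemma \ref{iterate} gives a smooth solution of \eqref{veq} with $\|v\|^2=\rho$ and $v=\sqrt\rho+O(1/n)$ uniformly. Undoing the normalization of $g$, we obtain a relatively periodic solution $u_n$ of the stated form. Its winding number in $x$ is $n$, so these solutions are distinct.

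Let $\varphi_l(\omega)$ be the proportion of integers $n\in[2^l,2^{l+1})$ which are admissible and satisfy $\omega\in E_n$. Then $\int_I\varphi_l\,d\omega=O(2^{-2l/5})$, so $\varphi_l\to0$ almost everywhere. Since the admissible integers have density one, for almost every $\omega$ the solution $u_n$ exists for a set of $n$ of density one.
\end{proof}

\end{document}
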